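\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}

\title{KP Hierarchies and Their Reductions\\ on Riemann Surfaces:\\ The Global Solutions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The real time solutions of the covariant KP hierarchy on a punctured Riemann surface, and of the non-degenerate flows of its scalar and matrix reductions, are classified. They are the pull-backs of periodic meromorphic flat solutions by the abelian integral which defines the dynamics. For the canonical dynamics, non-constant solutions exist only if the difference of the punctures is a torsion point of the Jacobian. The reductions are treated by means of a Painlev\'e property which needs no analyticity in time: every local solution continues in space to a single-valued meromorphic function on a convex polygon whose sides have prescribed directions. The higher genus NLS equation is worked out as an example.
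\end{abstract}

\section{Introduction.}

Riemann surfaces usually enter soliton theory as spectral curves. They can also play the role of the space on which the fields live. Using the global formalism of Krichever and Novikov \cite{kn}, Bonora and Matone \cite{bm} wrote a KdV equation on a surface $\Sigma$ with two punctures $P_\pm$. Toppan \cite{top} extended the construction to the whole KP hierarchy, to its scalar and matrix reductions and to their ${\cal W}$ algebras. In his scheme each one-form $\omega$ holomorphic outside $P_\pm$ defines a dynamics. The underlying algebras of pseudodifferential symbols were later studied by Donin and Khesin \cite{dk}.

In \cite{top} the equations are defined but not solved. Locally they become the flat equations in the coordinate $x=\int\omega$. This coordinate is however multivalued and ramified, and a field on $\Sigma$ is in general not a function of $x$. One could therefore expect many solutions peculiar to higher genus.

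In this paper I determine the solutions in terms of the flat ones. The results are the following.
\begin{itemize}
\item The solutions are exactly the flat solutions which are meromorphic on the whole $x$-plane and invariant under all the periods of $\omega$. For unreduced KP this is proved for meromorphic fields (Theorem 1). For the reductions one non-degenerate flow is enough, $\omega$ is arbitrary, and arbitrary isolated singularities are allowed (Theorem 3).
\item For the canonical $\omega$ of \cite{bm,top}, KP has non-constant solutions if and only if $P_+-P_-$ is a torsion divisor class. Given $P_-$ on a surface of genus $g\ge2$, this leaves finitely many positions for $P_+$. Explicit solitons are given in every genus.
\item Every local real time solution of a reduction is single-valued and meromorphic in $x$, and its maximal domain is a convex polygon with sides in finitely many explicit directions (Theorem 2). It is a hexagon for KdV and a rectangle for NLS, possibly degenerate or unbounded.
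\end{itemize}

The closest earlier result is due to Domrin \cite{dom,dom2}; see also \cite{shu}. For Lax pairs of degrees $1$ and $m\ge2$ in the spectral parameter, he proved that a solution holomorphic in \emph{both} $x$ and $t$ extends meromorphically to the whole $x$-plane, with trivial monodromy. For real time, which is the setting of \cite{top}, that statement is false. Theorem 2 replaces it, and its proof gives back the global extension when time is holomorphic. For real time, meromorphic continuation was obtained by Rybkin \cite{ryb} for KdV on the line, under decay conditions on the data. The linear prototype of the polygon is the square to which solutions of the heat equation extend \cite{mrr}.

The tools are borrowed from several sources. I use the singularity analysis of Weiss, Tabor and Carnevale \cite{wtc}, and a convergent form, in the manner of Levinson, of the Drinfeld--Sokolov diagonalization \cite{ds}. The $\bar\partial$ method is that of Beals and Coifman \cite{bc}, and the convexity argument is modelled on the proof of Bochner's tube theorem. The idea of deriving meromorphy in $x$ from an analytic Fredholm problem is used in \cite{dom,ryb}.

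Section 2 fixes the notation. Section 3 deals with scalar KP and recalls its reductions. Theorem 2 is proved in Section 4, in the matrix formalism. Section 5 applies it in higher genus, with NLS as the example.

\section{Notations and conventions.}

Let $\Sigma$ be a compact Riemann surface of genus $g$, let $\Sigma^\star=\Sigma\setminus\{P_\pm\}$, and let $\omega\not\equiv0$ be a holomorphic one-form on $\Sigma^\star$. The integral $x=\int\omega$ is a function on the universal cover. The group of periods is
\begin{equation}
\Lambda=\Big\{\oint_\gamma\omega:\ \gamma\in H_1(\Sigma^\star,\mathbb Z)\Big\}\subset\C .
\end{equation}
The \emph{canonical} $\omega$ is the differential of the third kind with residues $\pm1$ at $P_\pm$ and imaginary periods.

The covariant derivative of \cite{top} acts on tensors of weight $\lambda$ by
\begin{equation}
{\cal D}(f\omega^\lambda)=(Df)\,\omega^{\lambda+1},\qquad Df=df/\omega=\partial_xf .
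\end{equation}
I divide every tensor by the appropriate power of $\omega$. The fields are then functions, and the covariant equations are the flat ones with $D$ as the space derivative. ``Constant'' means annihilated by $D$. The sign of the times is opposite to that of \cite{top}.

The times are real and range over an open interval or box, however small. A \emph{solution on a surface $X$} is defined on an open subset of $X\times\{\text{times}\}$ whose slice at each time has a discrete complement in $X$. It is smooth on this set, holomorphic on each slice, and satisfies the equations away from the zeros of $\omega$. Singularities are thus free to move, and analyticity in time is not assumed.

\section{The KP hierarchy.}

The Lax operator and the flows are
\begin{equation}
L=D+\sum_{j\ge0}u_jD^{-j-1},\qquad \partial_{t_m}L=[(L^m)_+,L].
\label{kp}
\end{equation}
Put $u=u_0$, $y=t_2$ and $t=t_3$. The second and third flows imply the KP equation
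\begin{equation}
4Du_t-3u_{yy}=D^4u+6D^2(u^2).
\label{kpeq}
\end{equation}
Since $(L^2)_+=D^2+2u$, the second flow reads
\begin{equation}
2Du_{j+1}=\partial_yu_j+(\text{a differential polynomial in }u_0,\dots,u_j).
\label{rec}
\end{equation}

\begin{theorem}
Let $\omega$ be meromorphic on $\Sigma$ and let $S$ be the complement of its poles. Consider finitely many flows (\ref{kp}), including the second and the third. The solutions on $S$ which are meromorphic on $S$ at each time are exactly the pull-backs by $x$ of the flat solutions which are meromorphic on $\C$ and $\Lambda$-periodic.
\end{theorem}

\begin{proof}
Such a pull-back is clearly a solution. For the converse, let $p$ be a zero of $\omega$ and choose a local coordinate $z$ with $\xi:=x-x(p)=z^d$. I first show that near $p$ the fields are functions of $\xi$.

Consider the set of times at which $z^iu$ is holomorphic for $|z|<1/i$. It is closed, by Cauchy's formula on circles which avoid the singularities. These sets, $i=1,2,\dots$, cover all times. By Baire's theorem every open set of times contains an open set $O$ on which
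\[
u=\sum_{\alpha\in\mathbb Z/d}c_\alpha\,\xi^\alpha ,
\]
with smooth coefficients and exponents bounded below.

Suppose that a non-integer exponent occurs on $O$. Let $\alpha$ be the least one, and shrink $O$ so that $c_\alpha$ has no zeros. Let $\mu$ be the least of all exponents, and shrink $O$ so that $c_\mu$ has no zeros. If $\mu<-2$, the term $\xi^{2\mu-2}$ of $D^2(u^2)$ cannot be cancelled in (\ref{kpeq}). Hence $\mu\ge-2$. The coefficients of $\xi^{-6}$ and $\xi^{\alpha-4}$ in (\ref{kpeq}) then give
\[
c_{-2}(c_{-2}+1)=0,\qquad
(\alpha-2)(\alpha-3)\big[\alpha(\alpha-1)+12c_{-2}\big]c_\alpha=0 .
\]
Thus $\alpha\in\{-3,0,1,2,3,4\}$, a contradiction.

So $u$ is invariant under $z\mapsto e^{2\pi i/d}z$ for a dense set of times, and by continuity for all times. If $u_0,\dots,u_j$ are invariant, (\ref{rec}) shows that the rotation changes $u_{j+1}$ by a constant. This constant vanishes because the rotation has finite order. Therefore each $u_j$ is a meromorphic function of $x$ near every point of $S$.

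Now fix the times. Write $u_j=\bar u_j(x)$ near one point of the universal cover of $S$, and take the largest disc, centred at the image of that point, to which $\bar u_j$ extends meromorphically. Suppose that its radius is finite. The flat metric $|\omega|$ on $S$ is complete and has finitely many conical points, so every closed radius of the disc lifts to the cover. Along the lift $u_j=\bar u_j\circ x$, and at its end point $u_j$ is a meromorphic function of $x$. Thus $\bar u_j$ extends across every boundary point of the disc, a contradiction.

Hence $\bar u_j$ is meromorphic on $\C$, and $u_j=\bar u_j\circ x$ on the whole cover. Since $u_j$ is single-valued on $S$, the function $\bar u_j$ is $\Lambda$-periodic.
\end{proof}

A non-constant meromorphic function has a discrete group of periods. So all solutions are constant unless $\Lambda$ is discrete. In the discrete case they come from the plane, cylinder or torus $\C/\Lambda$.

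\begin{corollary}
For the canonical $\omega$, non-constant solutions exist if and only if $N(P_+-P_-)$ is the divisor of a meromorphic function $f$ for some $N\ge1$.
\end{corollary}

\begin{proof}
Here $2\pi i\in\Lambda\subset i\R$. If $\Lambda$ is discrete, it equals $(2\pi i/N)\mathbb Z$ for some $N$, and $f=e^{Nx}$ has the required divisor. Conversely, $df/(Nf)$ has residues $\pm1$ and imaginary periods, so it equals $\omega$. The flat soliton with momenta $p-p'=N$ then descends to $\Sigma$:
\begin{equation}
u=D^2\log\Big(1+c\,f\exp\sum_m(p^m-p'^m)t_m\Big),\qquad c\neq0 .
\label{sol}
\end{equation}
\end{proof}

For $g\ge1$ and fixed $P_-$, the map $P_+\mapsto[P_+-P_-]$ embeds $\Sigma$ in its Jacobian, so only countably many $P_+$ qualify. For $g\ge2$ the embedded curve contains only finitely many torsion points, by Raynaud's theorem \cite{ray}. Examples exist in every genus: on the curve $\eta^2=f\prod_{i=1}^{2g}(f-e_i)$, with distinct $e_i\ne0$, take $P_\pm$ over $f=0,\infty$ and $N=2$.

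The scalar reductions (see \cite{os}) are defined by
\begin{equation}
L^n=Q+\sum_{a=1}^{b}q_aD^{-1}r_a,\qquad Q=D^n+\sum_{j=0}^{n-2}v_jD^j,\qquad n+b\ge2 .
\label{red}
\end{equation}
With $M=(L^m)_+$, their $m$-th flow is
\begin{equation}
\partial_tL^n=[M,L^n],\qquad \partial_tq_a=(Mq_a),\qquad \partial_tr_a=-(M^*r_a).
\label{redflow}
\end{equation}
For $b=0$ these are the KdV, Boussinesq and higher Gelfand--Dickey hierarchies, and (\ref{sol}) solves them when $p^n=p'^n$. For $n=b=1$ one obtains NLS.

The proof of Theorem 1 needs two flows, and it does not apply to essential singularities at points where $\omega$ is regular. The next section removes both restrictions for the reductions.

\section{The Painlev\'e property from matrix KP.}

Let $\g$ be a complex Lie algebra of matrices. Let $A,B\in\g$ be diagonalizable, with the same centralizer $\g_0\neq\g$. Then
\[
\g=\g_0\oplus\g_1,\qquad \g_1=\operatorname{Im}\ad A=\operatorname{Im}\ad B ,
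\]
with projections $\pi_0,\pi_1$. Consider an evolution equation $w_t={\cal P}(w)$ for finitely many fields, where ${\cal P}$ is a differential polynomial. I call it \emph{admissible} if it implies $U_t-V_x+[U,V]=0$ for two $\g$-valued Laurent polynomials in $k$,
\begin{equation}
U=kA+U_0+k^{-1}U_1+\cdots,\qquad V=k^mB+O(k^{m-1}),\qquad m\ge2,
\label{lax}
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] The $U_j$ are traceless, are linear in $w$ and determine $w$. Moreover $U_0\in\g_1$, and the coefficients of $V$ are differential polynomials in $w$.
\item[(ii)] Let $T$ solve $T_x=UT$ with $T=1$ at a base point. Each row of $T$ is obtained by applying $k^{-j}\partial_x^j$, for some $j\ge0$, to a row of $T$ which is entire in $k$.
\end{enumerate}

Condition (ii) is automatic if $U=kA+U_0$. The homogeneous matrix hierarchies \cite{ds,ghm} of any simple Lie algebra are therefore admissible, for regular $A,B$ and in the gauge where the Cartan currents vanish. So are the modified (Miura) Gelfand--Dickey flows with $m\ge2$ prime to $n$; there $A$ is the cyclic permutation matrix, $B=A^m$, and $U_0$ is diagonal and traceless.

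\begin{lemma}
The flow (\ref{redflow}) is admissible if $m\ge2$ and $\gcd(m,n)=1$.
\end{lemma}

\begin{proof}
Define differential operators $\Phi_a,\Xi_a$ of order at most $m-1$ by
\[
M\circ q_a=(Mq_a)+\Phi_aD,\qquad r_aM=(M^*r_a)+D\,\Xi_a .
\]
The differential part of (\ref{redflow}) is $Q_t=[M,Q]+\sum_a(\Phi_a\circ r_a-q_a\Xi_a)$. Consider the linear systems
\begin{align}
Q\psi+\textstyle\sum_aq_a\varphi_a&=k^n\psi, & D\varphi_a&=r_a\psi,\label{xs}\\
\partial_t\psi&=M\psi, & \partial_t\varphi_a&=\Xi_a\psi.\label{ts}
\end{align}
For a solution of (\ref{xs}), put $\tilde\psi=\partial_t\psi-M\psi$ and $\tilde\varphi_a=\partial_t\varphi_a-\Xi_a\psi$. Differentiating (\ref{xs}) in $t$ gives $D\tilde\varphi_a=r_a\tilde\psi$ and
\[
(Q-k^n)\tilde\psi+\sum_aq_a\tilde\varphi_a
=\Big(-Q_t+[M,Q]+\sum_a(\Phi_a\circ r_a-q_a\Xi_a)\Big)\psi=0 .
\]
This is the zero curvature condition for the equations $Y_x=UY$, $Y_t=VY$ satisfied by
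\[
Y=(\psi,\,k^{-1}D\psi,\dots,k^{1-n}D^{n-1}\psi,\,\varphi_1,\dots,\varphi_b)^{\rm T}.
\]

Take $\g=\mathfrak{gl}_{n+b}$. The matrix $A$ is the direct sum of the cyclic permutation of size $n$ and the zero matrix of size $b$. The matrix $U_0$ has entries only in the two off-diagonal blocks, so it lies in $\g_1$, and $U-kA$ has zero diagonal. Since $D^lY=(k^lA^l+O(k^{l-1}))Y$, equations (\ref{ts}) give $V=k^mA^m+O(k^{m-1})$. As $m$ is prime to $n$, the matrices $A$ and $B=A^m$ have the same centralizer.

Finally, the rows of $T$ belonging to $\psi$ and $\varphi_a$ come from solutions of (\ref{xs}) with initial data polynomial in $k$. They are entire in $k$, which gives (ii).
\end{proof}

Let $\Theta$ be the finite set of unit complex numbers $\theta$ such that $\Re(\theta^m\beta)=0$ for some eigenvalue $\beta$ of $\ad B$ on $\g_1$. Put
\begin{equation}
{\cal N}=\{\theta(a-a'):\ \theta\in\Theta,\ \ a\neq a'\ \text{eigenvalues of }A\}.
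\end{equation}
A direction $e$ in the $x$-plane is \emph{critical} if $\Re(\nu e)=0$ for some $\nu\in{\cal N}$. This means $e^3\in\R$ for KdV, and $e^2\in i\R$ for NLS.

To continue a solution along a path \emph{at time $t_0$} will mean to continue it, as a solution, for all $t$ in some neighbourhood of $t_0$. The neighbourhood may depend on the path.

\begin{theorem}
Let $w$ solve an admissible equation near $(x_0,t_0)\in\C\times\R$, and let it be holomorphic in $x$ and smooth in $t$. Its maximal continuation at time $t_0$ is single-valued. Up to a discrete set, its domain is an open convex polygon $\Omega$ with critical sides, which may be unbounded or equal to $\C$. At time $t_0$ the fields, and all solutions of $Y_x=UY$ with $k\neq0$, are meromorphic in $\Omega$.
\end{theorem}

The proof begins with a convergent version of the usual diagonalization.

\begin{lemma}
Let $H$ be $A$ or $B$. Let $\kappa\in\C$ satisfy $|\Re(\kappa\alpha)|\ge c|\kappa|>0$ for every eigenvalue $\alpha$ of $\ad H$ on $\g_1$. Let $R(s)\in\g$ be continuous on a compact real interval, with $|R|\le\rho$. If $\rho/|\kappa|$ is small enough in terms of $c$ and $H$, there is a $C^1$ function $h(s)\in\g_1$ with $h=O(\rho/|\kappa|)$ and
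\begin{equation}
e^{-h}(\kappa H+R)e^h-e^{-h}\partial_se^h=\kappa H+\pi_0R+O(\rho^2/|\kappa|)\ \in\ \g_0 .
\label{diag}
\end{equation}
If $\kappa$ and $R$ depend continuously or holomorphically on parameters, so does $h$.
\end{lemma}

\begin{proof}
One has $e^{-h}\partial_se^h=E(h)h'$ with $E(h)=(1-e^{-\ad h})/\ad h$. For small $h$ the map $\pi_1E(h)$ is invertible on $\g_1$. The vanishing of the $\g_1$ part of the left side of (\ref{diag}) is then equivalent to $h'=\kappa[H,h]+Z(h,s)$, where
\[
|Z|\le c_1(\rho+|\kappa||h|^2),\qquad |\partial Z/\partial h|\le c_1(\rho+|\kappa||h|).
\]
On the eigenspace of $\alpha$, impose
\[
h_\alpha(s)=\int_{s_\alpha}^se^{\kappa\alpha(s-s')}Z_\alpha(h(s'),s')\,ds' .
\]
Here $s_\alpha$ is the left end of the interval if $\Re(\kappa\alpha)<0$, and the right end otherwise. The integral operator has sup norm at most $c_2/|\kappa|$. For small $\rho/|\kappa|$ we get a contraction of the ball of radius $2c_1c_2\rho/|\kappa|$. Uniform convergence of the iterates gives the dependence on parameters.

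The fixed point satisfies $h'=O(\rho)$. Hence the $\g_0$ part differs from $\kappa H+\pi_0R$ by $O(|\kappa||h|^2+\rho|h|)$.
\end{proof}

For a closed segment $\sigma$ of non-critical direction, put
\[
\Pi(\sigma)=\{x:\ \Re(\nu x)<\max_{x'\in\sigma}\Re(\nu x')\ \text{ for all }\nu\in{\cal N}\}.
\]
This is an open parallelogram with diagonal $\sigma$.

\begin{lemma}
A solution defined near $\sigma\times\{t_0\}$ continues at time $t_0$ to $\Pi(\sigma)$ minus a discrete set. The fields and $T$ are meromorphic in $\Pi(\sigma)$.
\end{lemma}

\begin{proof}
Take the midpoint of $\sigma$ as origin and as base point of $T$, and let $e$ be the unit direction of $\sigma$. Choose $\delta>0$ so that $w$ is defined near $\sigma\times[t_0-2\delta,t_0+2\delta]$. It suffices to treat an open convex set $\Pi'\ni0$ with compact closure in $\Pi(\sigma)$.

For small $\varepsilon>0$, call \emph{narrow} the sectors of half-angle $\varepsilon$ about the directions in $\Theta$. Call \emph{wide} the sectors formed by the directions at angle at least $\varepsilon/2$ from $\Theta$. Choose $\varepsilon$ so small that, for $k$ in a narrow sector and eigenvalues $a\ne a'$ of $A$, one has $|\Re(ke(a-a'))|\ge c|k|$ and
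\begin{equation}
\Re\big(k(a-a')x\big)\le\max_{x'\in\sigma}\Re\big(k(a-a')x'\big)\qquad(x\in\Pi').
\label{hull}
\end{equation}
In Steps 1 and 2, $|k|$ is large.

\smallskip\noindent\emph{Step 1: diagonalization in each sector.}
In a wide sector, apply Lemma 2 to $V$ in the variable $t$, with $H=B$, $\kappa=k^m$ and $\rho=O(|k|^{m-1})$. We get $h=O(1/k)$, holomorphic in $k$ and in $x$ near $\sigma$. By Cauchy's estimate $h_x=O(1/k)$. The gauge transform $\tilde V$ of $V$ lies in $\g_0$ and equals $k^mB+O(k^{m-1})$. Since $U_0\in\g_1$, the transform of $U$ is
\begin{equation}
e^{-h}Ue^h-e^{-h}\partial_xe^h=kA+W_0+W_1,\qquad W_i\in\g_i,
\label{ut}
\end{equation}
with $W_0=O(1/k)$ and $W_1=O(1)$.

The $\g_1$ part of the zero curvature equation is $\partial_tW_1=[\tilde V,W_1]$. The operator $\ad\tilde V$ preserves each eigenspace of $\ad B$ and acts there as $k^m\beta+O(k^{m-1})$. Apply Gronwall's inequality on each eigenspace, starting from the end of the time interval from which $e^{k^m\beta t}$ decays. This gives
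\begin{equation}
W_1=O(e^{-c'|k|^m}),\qquad |t-t_0|\le\delta .
\label{small}
\end{equation}

In a narrow sector, apply Lemma 2 instead to $U$ along $\sigma$, with $H=A$, $\kappa=ke$ and $R=e(U-kA)$. This gives (\ref{ut}) on $\sigma$ with $h=O(1/k)$, $W_0=O(1/k)$ and $W_1=0$. In both cases $h$ is holomorphic in $k$ and continuous in $t$. From now on $|t-t_0|<\delta$, and the estimates are uniform in $t$.

\smallskip\noindent\emph{Step 2: asymptotics on $\sigma$.}
In the $j$-th sector put $C_j=e^h|_{x=0}$ and write $TC_j=e^he^{kxA}X$. Then
\[
X_x=(W_0+e^{-kxA}W_1e^{kxA})X,\qquad X(0)=1 .
\]
The solution $X_0$ of the same problem without $W_1$ commutes with $A$ and is $1+O(1/k)$. Conjugation by $e^{kxA}$ costs a factor $e^{O(|k|)}$. Since $m\ge2$, (\ref{small}) shows that $e^{kxA}(X-X_0)e^{-kxA}$ is exponentially small. Hence
\begin{equation}
F_j:=TC_je^{-kxA}=1+O(1/k),\qquad x\in\sigma .
\label{fj}
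\end{equation}

\smallskip\noindent\emph{Step 3: gluing the sectors.}
Let $\chi_j(\arg k)$ be a smooth partition of unity subordinate to the interiors of the sectors. Let $\chi(|k|)$ be a cutoff which vanishes on a large disc and equals $1$ near infinity. Set
\[
C=1+\chi\sum_j\chi_j(C_j-1),\qquad F=TCe^{-kxA},\qquad G=e^{kxA}C^{-1}(\bar\partial C)e^{-kxA},
\]
where $\bar\partial=\partial/\partial\bar k$. The matrix $C$ is independent of $x$, is smooth and invertible for all $k\in\C$, and tends to $1$ at infinity. The matrix $G$ is entire in $x$, and $\bar\partial F=FG$ for $k\ne0$.

For large $k$ and $x\in\sigma$, (\ref{fj}) gives $F=1+O(1/k)$ and
\[
\bar\partial F=\sum_j(\bar\partial\chi_j)(F_j-1)=O(|k|^{-2}).
\]
So $G=O(|k|^{-2})$ on $\sigma$. For large $k$ outside the narrow sectors, $C$ is holomorphic and $G=0$. In an eigenbasis of $A$, each entry of $G$ depends on $x$ only through a factor $e^{k(a-a')x}$. By (\ref{hull}) the bound therefore spreads from $\sigma$ to $\Pi'$:
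\begin{equation}
|G|\le\text{const}\cdot(1+|k|)^{-2},\qquad x\in\Pi',\ k\in\C .
\label{gb}
\end{equation}

\smallskip\noindent\emph{Step 4: the $\bar\partial$ problem.}
On continuous row vectors on the Riemann sphere define
\[
({\cal K}f)(k)=\frac1\pi\int_\C\frac{f(l)\,G(x,t,l)}{k-l}\,d^2l .
\]
By (\ref{gb}) the image of the unit ball is equicontinuous and tends uniformly to zero at infinity, so ${\cal K}$ is compact. H\"older's inequality gives $\|{\cal K}\|\le\text{const}\,(\|G\|_{L^{3/2}}+\|G\|_{L^3})$. By dominated convergence ${\cal K}$ is norm continuous in $(x,t)$ and holomorphic in $x\in\Pi'$.

At $x=0$ the operator $1-{\cal K}$ is injective. Indeed, $f={\cal K}f$ implies $\bar\partial(fC^{-1})=0$ and $f(\infty)=0$, so $f=0$. By the analytic Fredholm theorem, $(1-{\cal K})^{-1}$ is meromorphic in $x\in\Pi'$ for each $t$. It is jointly continuous on the open set ${\cal O}$ of pairs $(x,t)$ where it exists.

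Let $\epsilon$ be a basis row vector such that $\epsilon T$ is entire in $k$. For $x\in\sigma\cap\Pi'$ the row $f=\epsilon F$ solves $\bar\partial f=fG$ on all of $\C$ and tends to $\epsilon$. By Liouville's theorem $(1-{\cal K})f=\epsilon$, that is,
\begin{equation}
\epsilon T=\big((1-{\cal K})^{-1}\epsilon\big)\,e^{kxA}C^{-1}.
\label{ext}
\end{equation}
The right side is meromorphic in $\Pi'$. By (ii) the whole of $T$ extends. Since $\det T=e^{kx\operatorname{tr}A}$, the matrix $U=T_xT^{-1}$, and hence $w$, extends meromorphically in $x$ and continuously on ${\cal O}$.

Finally, given $(x,t_1)\in{\cal O}$, join $x$ to $0$ by a path in the slice at $t_1$. For $t$ near $t_1$, the identity $w(t)-w(t_1)=\int_{t_1}^t{\cal P}(w)\,dt'$ holds near $0$, and so along the path. Thus the extension is smooth in $t$ and solves the equation.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Consider the germs obtained from $w$ by continuation at time $t_0$. Adjoin the isolated singular points around which the solution is single-valued and at which $w$ and $T$ are meromorphic at time $t_0$. As usual, we obtain a connected Riemann surface $\hat X$ with a local biholomorphism $x:\hat X\to\C$. The singular points are discrete in $\hat X$. By Lemma 3, if a non-critical segment $\sigma$ lifts to $\hat X$ and avoids them, then $\Pi(\sigma)$ lifts too.

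Suppose that a non-critical segment $\sigma$ lifts, together with the discs of radius $r$ about its ends. I claim that for every $|v|<r$ the segment $\sigma+v$ lifts, with its ends in the lifted discs. The set of such $v$ is open. Let $v_j\to v$ with $v_j$ in this set and $|v|<r$. After a small perturbation, the lifts of $\sigma+v_j$ avoid the singular points. For large $j$, the segment $\sigma+v$ is covered by $\Pi(\sigma)+v_j$ and the two discs. The lift of the parallelogram agrees with that of each disc on their convex intersection, because they agree on a piece of $\sigma+v_j$. So the set is also closed, and the claim follows. The lifts depend continuously on $v$.

Fix $p\in\hat X$. The set of points joined to $p$ by a lifted segment is open. Let $q_j\to q$ with $q_j$ in this set. We may assume that the segments $\sigma_j=[x(p),x(q_j)]$ are non-critical, and the claim applies to them with one value of $r$ for all large $j$. The segment $[x(p),x(q)]$ can be parametrized as $\sigma_j(s)+s(x(q)-x(q_j))$, $0\le s\le1$, so it lifts from $p$ to $q$. The set is therefore closed, and any two points of $\hat X$ are joined by a lifted segment. Hence $x$ is injective and $\Omega=x(\hat X)$ is convex.

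Suppose that $\partial\Omega$ has a unique supporting line at a point $\zeta$, and that this line is non-critical. The dilations of $\Omega$ about $\zeta$ exhaust an open half-plane. So $\Omega$ contains a short segment $\sigma$, parallel to the line and avoiding the singular points, with $\zeta\in\Pi(\sigma)$. Lemma 3 gives $\zeta\in\Omega$, a contradiction. Thus all tangent lines are critical. A closed convex set with interior points is the intersection of its tangent half-planes, so $\Omega$ is a polygon as stated.
\end{proof}

The polygon cannot be enlarged in general. The NLS flow ($n=b=1$, $m=2$) is
\begin{equation}
q_t=q_{xx}+2q^2r,\qquad r_t=-r_{xx}-2qr^2 .
\label{nls}
\end{equation}
For $\theta^2=\pm i$ and real $c$, take $r=0$ and
\[
q=\sum_{j\ge0}\exp\big(2^j(\theta x-c)+4^j\theta^2t\big).
\]
By Hadamard's gap theorem, the line $\Re(\theta x)=c$ is a natural boundary at every real time. Sums of four such series realize every rectangle with critical sides.

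If $w$ is holomorphic in $t$, Lemma 3 can be applied along any direction of the $t$-plane, and the extension is holomorphic in $t$ by Morera's theorem. The critical directions rotate with the direction of time. The maximal domain can then have no side, and one recovers the global extension of \cite{dom}.

Grinevich and Novikov \cite{gn} asked whether a KdV solution which is meromorphic in $x$ at every time has meromorphic eigenfunctions for all eigenvalues. Theorem 2 gives a positive answer for real time solutions in the sense of Section 2. The eigenvalue zero is reached by Cauchy's formula in $k$, since the order of each pole in (\ref{ext}) is bounded independently of $k$.

\section{The reductions and the NLS equation in higher genus.}

\begin{theorem}
Let $\omega\not\equiv0$ be any holomorphic one-form on $\Sigma^\star$. The solutions of an admissible equation on the universal cover of $\Sigma^\star$ are exactly the pull-backs by $x$ of the flat solutions which are meromorphic on $\C$. The solutions on $\Sigma^\star$ correspond to the $\Lambda$-periodic ones.
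\end{theorem}

\begin{proof}
Fix a time, and remove from the cover the zeros of $\omega$ and the singular points of $w$. What remains is connected, so all the germs of $w$ are continuations of one another. By Theorem 2, $w=\bar w\circ x$, with $\bar w$ meromorphic on a convex domain $\Omega$.

If $\Omega\ne\C$, then $\Re(\nu x)$ is bounded above on the cover for some $\nu\ne0$. This forces $\Re(\nu\Lambda)=0$, so $\Re(\nu x)$ is a harmonic function on $\Sigma^\star$ which is bounded above. It extends to a subharmonic function on the compact surface $\Sigma$ and is therefore constant. This contradicts $\omega\not\equiv0$. Hence $\Omega=\C$. Conversely every pull-back is a solution, and it descends to $\Sigma^\star$ exactly when $\bar w$ is $\Lambda$-periodic.
\end{proof}

The same proof works for any finite number of punctures. As in Section 3, non-constant solutions on $\Sigma^\star$ require $\Lambda$ to be discrete, which for the canonical $\omega$ is the torsion condition. The obstruction persists when $\omega$ has no zeros on $\Sigma^\star$. In that case every holomorphic initial datum has a formal solution in powers of $t$ with holomorphic coefficients, but an actual evolution requires the datum to be a function of $x$.

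The condition $\gcd(m,n)=1$ of Lemma 1 cannot be dropped from Theorem 3. If $d=\gcd(m,n)>1$, then $L^n=(D^d+v)^{n/d}$ is a stationary solution of the $m$-th flow for \emph{every} meromorphic function $v$ on $\Sigma$.

Let us now turn to the higher genus NLS equation of \cite{top}. It is an equation for two one-forms $J^\pm$:
\begin{equation}
\omega^2\partial_tJ^\pm=\pm({\cal D}\mp2J^0)^2J^\pm\pm2(J^+J^-)J^\pm .
\label{hg}
\end{equation}
I allow the Cartan current $J^0$ to be any time-independent holomorphic one-form on $\Sigma^\star$. On the universal cover put
\begin{equation}
J^+=q\,e^{2\int J^0}\omega,\qquad J^-=r\,e^{-2\int J^0}\omega .
\end{equation}
Then (\ref{hg}) becomes (\ref{nls}). By Theorem 3, the solutions of (\ref{hg}) correspond exactly to the solutions of (\ref{nls}) which are meromorphic on $\C$ and satisfy, for every cycle $\gamma$,
\begin{equation}
q\Big(x+\oint_\gamma\omega\Big)=e^{-2\oint_\gamma J^0}q(x),\qquad
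r\Big(x+\oint_\gamma\omega\Big)=e^{2\oint_\gamma J^0}r(x).
\label{bloch}
\end{equation}

Suppose that $\Lambda$ is not discrete. At a time when $q\not\equiv0$, the function $q_x/q$ is $\Lambda$-periodic, hence equal to a constant $\kappa$. By (\ref{bloch}),
\begin{equation}
\oint_\gamma(2J^0+\kappa\omega)\in2\pi i\,\mathbb Z\qquad\text{for all }\gamma .
\label{quant}
\end{equation}
The same holds for $-r_x/r$ when $r\not\equiv0$. Since $\Lambda$ is not discrete, (\ref{quant}) has at most one solution $\kappa$. If it has none, then $J^\pm=0$.

Otherwise $q=a_+(t)e^{\kappa x}$ and $r=a_-(t)e^{-\kappa x}$, and (\ref{nls}) reduces to $\dot a_\pm=\pm(\kappa^2+2a_+a_-)a_\pm$. The general solution is then
\begin{equation}
J^\pm=c_\pm\exp\Big(\pm(\kappa^2+2c_+c_-)t\pm\int(2J^0+\kappa\omega)\Big)\,\omega,\qquad c_\pm\in\C .
\end{equation}
On these solutions the generators of the rational ${\cal W}$ algebra of \cite{top} are covariantly constant:
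\[
({\cal D}-2J^0)^jJ^+\cdot J^-=\kappa^jc_+c_-\,\omega^{j+2}.
\]

\section*{Conclusions}

The solutions of the covariant hierarchies depend on the surface only through the abelian integral $x$, the periods of $\omega$ and, for NLS, the periods of $J^0$. The Poisson structures of \cite{top} are not affected by this, but its KP and Gelfand--Dickey hierarchies have non-constant trajectories only when $\omega$ is pulled back from a plane, a cylinder or a torus. For the reductions this follows from a Painlev\'e property valid in real time.

Two questions are left open. Theorem 2 has not been proved for unreduced KP, which is why Theorem 1 assumes meromorphic fields. Also, when $A$ has more than two eigenvalues, the set of critical directions may be larger than the set of sides which actually occur.

\end{document}
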